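\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={blue},urlcolor={blue}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{Approximate Kings Without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Call a vertex of an $n$-vertex tournament a $\delta$-king if it reaches at least $\delta(n-1)$ other vertices in at most two steps. Ismaili Alaoui, Lachish and Mande [arXiv'26] recently proved that, for each fixed $\varepsilon>0$, a $(1-\varepsilon)$-king can be found deterministically by querying the directions of $O(n^{4/3})$ edges, which is optimal. Their argument rests on a sparse regularity lemma, an inheritance theorem for sparse regular pairs, and a theorem on pairs of tournaments.

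We give a short proof that uses none of these results. It consists of a few random partitions, a greedy choice of one representative per block, and a double count. The resulting constant is polynomial in $1/\varepsilon$. A variant of the algorithm also runs in $O(n^{4/3})$ time, which answers a question of the same authors.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{s:intro}

In a \emph{tournament}, every two vertices are joined by exactly one arc, and we say that $u$ \emph{beats} $v$ if $u\to v$. A vertex \emph{controls} the other vertices that it can reach along at most two arcs, and it is a \emph{king} if it controls all of them. Landau~\cite{Lan53} observed that kings always exist. Locating one is another matter if the tournament is hidden and we must pay one \emph{query} to learn the direction of each edge. For deterministic algorithms, the worst-case number of queries is only known to lie between $\Omega(n^{4/3})$ and $O(n^{3/2})$. Both bounds are due to Shen, Sheng and Wu~\cite{SSW03}.

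\subsection{Approximate kings and our results}

The gap closes if the vertex may miss a small part of the tournament. A \emph{$\delta$-king} is required to control only $\delta(n-1)$ vertices. Biswas, Jayapaul, Raman and Satti~\cite{BJRS22} achieved $\delta=\frac12$ with $O(n^{4/3})$ queries, and Lachish, Reidl and Trehan~\cite{LRT22} achieved $\delta=\frac12+\frac2{17}$ at the price of an extra polylogarithmic factor. Ismaili Alaoui, Lachish and Mande then handled every constant $\delta<1$.

\begin{theorem}[{\cite[Theorem~1]{ILM26}}]
\label{thm:main}
Fix $\varepsilon\in(0,1)$. A $(1-\varepsilon)$-king of an $n$-vertex tournament can be found deterministically with $O_\varepsilon(n^{4/3})$ queries.
\end{theorem}

\noindent The subscript indicates that the hidden constant may depend on $\varepsilon$. The exponent $4/3$ cannot be lowered~\cite{AFHN15,BJRS22}.

Our contribution is an elementary proof of Theorem~\ref{thm:main}. The only outside tools it needs are the Chernoff--Hoeffding and Cauchy--Schwarz inequalities. It also gives two things that the proof in~\cite{ILM26} does not. First, the hidden constant is polynomial in $1/\varepsilon$. Second, the algorithm can be made to run in $O_\varepsilon(n^{4/3})$ \emph{time} (Corollary~\ref{cor:time}), as asked in~\cite[Section~6]{ILM26}.

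\subsection{Overview of our approach}

We partition the vertex set $t=O_\varepsilon(1)$ times, each time into about $n^{2/3}$ \emph{blocks} of size about $n^{1/3}$. The partitions are fixed in advance. They are random-like, in the sense that a family containing a given fraction of all blocks contains roughly that fraction of the $t$ blocks of a typical vertex. The queries come in two batches.

\begin{enumerate}
\item \textit{First batch: inside the blocks.} We reveal every block and greedily choose a \emph{representative} in it, so that few vertices beat noticeably more than half of their $t$ representatives. Now take any family containing slightly more than half of the blocks. A typical vertex fails to beat its representative in some block of this family, so the family \emph{covers} almost all vertices.

\item \textit{Second batch: between the representatives.} We reveal the tournament on the representatives. If one of them beats slightly more than half of the others, we are done. Otherwise this tournament is nearly regular, and then almost every \emph{pair} of representatives jointly beats slightly more than half. The sets of vertices that different representatives fail to control therefore hardly overlap, so one of these sets is small.
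\end{enumerate}

\noindent There are $O_\varepsilon(n^{2/3})$ blocks, each containing $O(n^{2/3})$ pairs and one representative. Each batch thus costs $O_\varepsilon(n^{4/3})$ queries.

\subsection{Comparison with related work}

Blocks with representatives come from Biswas et al.~\cite{BJRS22}. They use a single partition, in which each representative beats its entire block, and this certifies control of half of the vertices.

The plan of querying a fixed sparse \emph{template} and then a small subtournament is due to Lachish et al.~\cite{LRT22}. They noticed that it suffices to find an \emph{ultra set}, meaning a small set any half of which dominates many vertices, and most of their analysis concerns the case where there is none. Our Lemma~\ref{lem:reps} shows that a close relative of an ultra set always exists if ``half'' is replaced by ``slightly more than half''.

Ismaili Alaoui et al.~\cite{ILM26} follow the same plan. They partition the oriented template with the sparse regularity lemma of Allen, Kohayakawa, Mota and Parente~\cite{AKMP14}, and shrink the parts with the inheritance theorem of Gerke, Kohayakawa, R\"odl and Steger~\cite{GKRS07}. They then sample from the parts in order to apply the two-tournament theorem of Afek, Gafni and Linial~\cite{AGL19}. The greedy choice in Lemma~\ref{lem:reps} replaces the first two steps, and the double count in Lemma~\ref{lem:powerful} replaces the third. Like the proof in~\cite{AGL19}, our count uses the fact that the average out-degree is the same in all tournaments of a given size.

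\subsection{Related notions and other models}

Several of our ingredients are borrowed. Our template is a form of \emph{sampler} (see~\cite{Zuc97}), and its existence proof is routine. The choice of representatives is motivated by \emph{maximal lotteries}: every tournament has a distribution on its vertices such that no vertex beats a random sample with probability above $1/2$~\cite{FR92,LLL93}. Approximate maximal lotteries of bounded support were studied by Charikar, Ramakrishnan and Wang~\cite{CRW25}. We do not use these results. We work instead with the sum of squared positive scores, which is the potential that Brown and von Neumann~\cite{BvN50} used for skew-symmetric games and that underlies regret matching~\cite{Bla56,HM00}. Finally, the explicit template used for Corollary~\ref{cor:time} relies on the classical fact that a parabola is a Sidon set~\cite{ET41}.

\subsection{Outline}

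After fixing notation in Section~\ref{s:prelims}, we build the template and state two lemmas in Section~\ref{s:tools}. Section~\ref{s:algorithm} deduces Theorem~\ref{thm:main} from them, and Section~\ref{s:proofs} proves them. Sections~\ref{s:extensions} and~\ref{s:time} treat extensions and are not needed for Theorem~\ref{thm:main}. Section~\ref{s:conclusion} lists what remains open.

\section{Preliminaries}
\label{s:prelims}

The input is a tournament $T$ on a set $V$ of $n\geq2$ vertices. For a vertex $x$ of a tournament $S$, the \emph{closed out-neighbourhood} $N_S^+[x]$ consists of $x$ and the vertices that $x$ beats. If $S$ has $m$ vertices, counting arcs gives
\begin{equation}\label{eq:average}
\sum_x |N_S^+[x]|=\frac{m(m+1)}2 .
\end{equation}
In particular, every non-empty vertex set $Y$ contains a vertex $y$ with $|N_S^+[y]\cap Y|\geq|Y|/2$.

We use two standard tail bounds~\cite{Hoe63}. If $X$ is a sum of $n$ independent random variables with values in $[0,b]$, then $\Pr[X\geq\E X+a]\leq e^{-2a^2/(nb^2)}$ for $a>0$. If $X$ is binomial with mean $\lambda$, then $\Pr[X=0\text{ or }X\geq2\lambda]\leq2e^{-\lambda/3}$.

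\section{Structural Tools}
\label{s:tools}

\subsection{The template}

Let $t$ be a positive integer, and put $q=\lceil n^{2/3}\rceil$ and $m=tq$. Given $t$ partitions of $V$ into $q$ blocks each, let $\cB$ be the collection of all $m$ blocks, where blocks from different partitions count as distinct. For a family $Z\subseteq\cB$, let $d_Z(v)$ be the number of blocks of $Z$ that contain $v$.

\begin{definition}
\label{def:template}
The partitions form a \emph{$t$-template} if every block has between $1$ and $2n^{1/3}$ vertices and every $Z\subseteq\cB$ satisfies
\begin{equation}\label{eq:template}
\sum_{v\in V}\left(d_Z(v)-\frac{|Z|}{q}\right)^2\leq\frac{tn}{2}.
\end{equation}
\end{definition}

\begin{lemma}
\label{lem:template}
There is an absolute constant $C$ such that a $t$-template exists whenever $n\geq Ct^9$.
\end{lemma}

\begin{proof}
In each partition, place each vertex in a uniformly random block, with all choices independent. Fix $Z\subseteq\cB$. Then $d_Z(v)$ is a sum of $t$ independent indicators, with mean $|Z|/q$ and variance at most $t/4$. The $n$ terms in~\eqref{eq:template} are therefore independent, lie in $[0,t^2]$, and have mean at most $t/4$ each. So~\eqref{eq:template} fails with probability at most $e^{-n/(8t^2)}$. Each block size is binomial with mean $n/q\in[n^{1/3}/2,\,n^{1/3}]$. By a union bound, we fail to get a template with probability at most
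\[
2^m e^{-n/(8t^2)}+2m\,e^{-n^{1/3}/6}.
\]
For large enough $C$ we have $m\leq2tn^{2/3}\leq n/(16t^2)$, and both terms are below $1/2$.
\end{proof}

\subsection{Any clear majority of the blocks covers almost everything}

Suppose that each block $B$ has a \emph{representative} $r(B)\in B$. One vertex may represent several blocks. We say that $B$ \emph{covers} a vertex $v$ if $v\in B$ and either $r(B)=v$ or $r(B)\to v$ in $T$. For $Z\subseteq\cB$, let $U(Z)$ be the set of vertices covered by no block of $Z$. Note that $U(Z\cup Z')=U(Z)\cap U(Z')$.

\begin{lemma}[Good representatives]
\label{lem:reps}
Let $\gamma\in(0,1)$ and $t\geq3/\gamma^3$, and fix a $t$-template. Knowing only the arcs inside the blocks, one can choose representatives such that $|U(Z)|\leq\gamma n$ for every $Z\subseteq\cB$ with $|Z|\geq(\frac12+\gamma)m$.
\end{lemma}

\subsection{One out-neighbourhood is enough}

In a tournament on the blocks, every out-neighbourhood may fall just short of the threshold in Lemma~\ref{lem:reps}. The next lemma shows that one of them covers almost everything nonetheless.

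\begin{lemma}[A good block]
\label{lem:powerful}
Choose representatives as in Lemma~\ref{lem:reps}. Every tournament $S$ with vertex set $\cB$ has a block $A$ with $|U(N_S^+[A])|\leq\sqrt{5\gamma}\,n$.
\end{lemma}

\noindent Both lemmas are proved in Section~\ref{s:proofs}.

\section{Algorithm}
\label{s:algorithm}

Put $\gamma=\varepsilon^2/20$ and $t=\lceil3/\gamma^3\rceil$. If $n<Ct^9$, query every pair and output a king. Otherwise, fix a $t$-template, which exists by Lemma~\ref{lem:template}, and proceed as follows.

\begin{enumerate}
\item Query every pair of vertices that share a block. Choose representatives by Lemma~\ref{lem:reps}.
\item Query every pair of distinct representatives. Define a tournament $S$ on $\cB$ by directing $A\to B$ if $r(A)\to r(B)$ in $T$, and orienting the pair arbitrarily if $r(A)=r(B)$.
\end{enumerate}

\noindent The answers determine all the sets $U(N_S^+[A])$. Choose a block $A$ for which this set is smallest, and output $w=r(A)$.

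\subsection{Proof of correctness and query complexity}
\label{s:correctness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $n\geq Ct^9$. Every vertex $v\notin U(N_S^+[A])$ is covered by some block $B\in N_S^+[A]$. Then $w$ equals or beats $r(B)$, and $r(B)$ equals or beats $v$. Hence $v=w$ or $w$ controls $v$. By Lemma~\ref{lem:powerful}, the number of other vertices that $w$ does not control is at most
\[
\sqrt{5\gamma}\,n=\varepsilon n/2\leq\varepsilon(n-1),
\]
so $w$ is a $(1-\varepsilon)$-king.

The first batch has at most $2mn^{2/3}$ queries and the second has at most $m^2/2$. The total is $O(t^2n^{4/3})=O(\varepsilon^{-12}n^{4/3})$. In the case $n<Ct^9$, we make at most $n^2=O(t^6n^{4/3})=O(\varepsilon^{-36}n^{4/3})$ queries.
\end{proof}

\subsection{Two extensions}
\label{s:extensions}

Lemma~\ref{lem:powerful} allows any tournament $S$. We may therefore ask the first batch in one tournament $T_2$ and the second in another tournament $T_1$ on the same vertices. The output then reaches at least $(1-\varepsilon)(n-1)$ other vertices using at most one arc of $T_1$ followed by at most one arc of $T_2$. This recovers the two-tournament corollary of~\cite[Section~4.2]{ILM26}.

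The algorithm can also be made fast. We measure time on a RAM with $O(\log n)$-bit words, where a query takes one step.

\begin{corollary}
\label{cor:time}
Fix $\varepsilon\in(0,1)$. A $(1-\varepsilon)$-king can be found deterministically in $O_\varepsilon(n^{4/3})$ time.
\end{corollary}

\noindent The proof is in Section~\ref{s:time}.

\section{Proofs of the Structural Tools}
\label{s:proofs}

\subsection{Proof of Lemma~\ref{lem:reps}: good representatives}

\begin{proof}[Proof of Lemma~\ref{lem:reps}]
Let $M(v,u)$ be $1$ if $v\to u$, $-1$ if $u\to v$, and $0$ if $u=v$. Give each vertex a \emph{score} $s(v)$, initially $0$, and write $s_+(v)=\max\{s(v),0\}$. We process the blocks one at a time. For the current block $B$, the antisymmetry of $M$ gives
\[
\sum_{u\in B}s_+(u)\sum_{v\in B}s_+(v)M(v,u)=0 .
\]
So some $u\in B$ has $\sum_{v\in B}s_+(v)M(v,u)\leq0$; if $s_+$ vanishes on $B$, then every $u$ does. Set $r(B)=u$, and add $M(v,u)$ to the score of each $v\in B$. The new value of $\sum_{v\in B}s_+(v)^2$ is at most
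\[
\sum_{v\in B}\bigl(s_+(v)+M(v,u)\bigr)^2\leq\sum_{v\in B}s_+(v)^2+|B|,
\]
where $s_+$ refers to the old scores. The block sizes add up to $tn$, so the final scores satisfy
\begin{equation}\label{eq:scores}
\sum_{v\in V}s_+(v)^2\leq tn .
\end{equation}

Now let $|Z|\geq(\frac12+\gamma)m$, so that $|Z|/q\geq t/2+\gamma t$. A vertex $v\in U(Z)$ beats the representatives of all $d_Z(v)$ blocks of $Z$ that contain it, and it lies in $t-d_Z(v)$ other blocks. Hence $s(v)\geq2d_Z(v)-t$. It follows that
\[
s(v)\geq\gamma t\qquad\text{or}\qquad d_Z(v)<\frac t2+\frac{\gamma t}2\leq\frac{|Z|}{q}-\frac{\gamma t}{2}.
\]
By~\eqref{eq:scores}, at most $n/(\gamma^2t)$ vertices satisfy the first alternative. By~\eqref{eq:template}, at most $2n/(\gamma^2t)$ satisfy the second. Thus $|U(Z)|\leq3n/(\gamma^2t)\leq\gamma n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:powerful}: a good block}

\begin{proof}[Proof of Lemma~\ref{lem:powerful}]
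Write $N_A=N_S^+[A]$, $U_A=U(N_A)$ and $h=(\frac12+\gamma)m$. If some block has $|N_A|\geq h$, then $|U_A|\leq\gamma n$ by Lemma~\ref{lem:reps}, and we are done. So assume that $|N_A|<h$ for all $A$. Call an ordered pair $(A,B)$ of blocks, possibly equal, \emph{narrow} if $|N_A\cup N_B|<h$.

We first show that narrow pairs are rare. Let $Y_A$ be the set of blocks $B$ such that $B\to A$ in $S$ and $(A,B)$ is narrow. This set is disjoint from $N_A$. If it is non-empty, some $B\in Y_A$ has $|N_B\cap Y_A|\geq|Y_A|/2$, and so
\[
|N_A|+|Y_A|/2\leq|N_A\cup N_B|<h .
\]
Thus $|Y_A|\leq2(h-|N_A|)$, which is also true if $Y_A$ is empty. Summing over $A$ and using~\eqref{eq:average} gives $\sum_A|Y_A|\leq2\gamma m^2-m$. The number of narrow pairs is therefore $m+2\sum_A|Y_A|\leq4\gamma m^2$.

If $(A,B)$ is not narrow, then $|U_A\cap U_B|=|U(N_A\cup N_B)|\leq\gamma n$ by Lemma~\ref{lem:reps}. For narrow pairs we use the trivial bound $n$. Let $c(v)$ be the number of blocks $A$ with $v\in U_A$. By Cauchy--Schwarz,
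\[
\frac1n\Bigl(\sum_A|U_A|\Bigr)^2\leq\sum_{v\in V}c(v)^2=\sum_{A,B}|U_A\cap U_B|\leq m^2\cdot\gamma n+4\gamma m^2\cdot n=5\gamma m^2n .
\]
So the average of $|U_A|$ over the $m$ blocks is at most $\sqrt{5\gamma}\,n$.
\end{proof}

\noindent This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:time}: running time}
\label{s:time}

Choosing $r(B)$ takes $O(|B|^2)$ time, and building $S$ takes $O(m^2)$ time. What is missing is an explicit template and a way to find a good block without computing all $m$ sets $U_A$.

\begin{proof}[Proof of Corollary~\ref{cor:time}]
By Bertrand's postulate there is a prime $p$ with $n\leq p^3\leq8n$. Pad $T$ to $p^3$ vertices by adding a transitive tournament whose vertices lose to all the original ones. A $(1-\varepsilon/16)$-king of the padded tournament fails to control at most $\varepsilon n/2$ other vertices. No path leads from a new vertex to an original one, so this vertex is original and is a $(1-\varepsilon)$-king of $T$. We may therefore assume that $n=p^3$ and $\varepsilon\leq1/16$. Define $\gamma$ and $t$ as in Section~\ref{s:algorithm}. We may also assume that $p\geq t^2$, since smaller inputs take $O_\varepsilon(1)$ time.

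\paragraph{An explicit template.} Identify $V$ with $\F_p^2\times\F_p$, and let $\sigma(y)=(y,y^2)$. For $1\leq i\leq t$, the $i$th partition places $(a,y)$ in the block labelled $a+i\sigma(y)\in\F_p^2$. Each partition has $q=p^2$ blocks of size $p$.

To check~\eqref{eq:template}, fix $Z$. Let $g_i\colon\F_p^2\to\mathbb R$ be the indicator of the blocks of $Z$ in the $i$th partition, minus its mean. With all expectations uniform, we have $\E g_i=0$, $\E g_i^2\leq1/4$ and
\begin{equation}\label{eq:expand}
d_Z(a,y)-|Z|/q=\sum_{i=1}^t g_i(a+i\sigma(y)).
\end{equation}
For $i\neq j$, put $G(b)=\E_y\,g_j(b+(j-i)\sigma(y))$. The product of the $i$th and $j$th terms of~\eqref{eq:expand} has mean $\E_b\,g_i(b)G(b)$. As $(y,y')$ ranges over pairs with $y\neq y'$, the vector $\sigma(y')-\sigma(y)=(y'-y)(1,y+y')$ takes each value with non-zero first coordinate exactly once. The same is true after multiplying by $j-i\neq0$, so
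\[
p^2\sum_bG(b)^2=p\sum_bg_j(b)^2+\sum_{b,b':\,b_1\neq b_1'}g_j(b)g_j(b').
\]
Since $\sum_bg_j(b)=0$, the last sum equals $-\sum_{x}\bigl(\sum_{b:\,b_1=x}g_j(b)\bigr)^2\leq0$. Hence $\E G^2\leq1/(4p)$, and Cauchy--Schwarz gives $\E_b\,g_i(b)G(b)\leq1/(4\sqrt p)\leq1/(4t)$. The mean square of~\eqref{eq:expand} is thus at most $t/4+t^2/(4t)=t/2$, as required.

\paragraph{Finding a good block.} We keep the notation of the proof of Lemma~\ref{lem:powerful}. By Section~\ref{s:correctness}, it suffices to find $A$ with $|U_A|\leq\varepsilon n/2$. A block with $|N_A|\geq h$ will do, so suppose there is none. Then, by~\eqref{eq:average}, the set $H$ of blocks with $|N_A|>(\frac12-\gamma)m$ has size at least $m/2$.

Call $A,B\in H$ \emph{partners} if $(A,B)$ is narrow. In that case $N_A\setminus N_B$ and $N_B\setminus N_A$ both have size less than $2\gamma m$. Fix $A\in H$, and let $Y$ and $Y'$ be its sets of partners outside and inside $N_A$, respectively. If $Y\neq\emptyset$, some $B\in Y$ has at least $|Y|/2$ members of $Y$ in $N_B\setminus N_A$, so $|Y|\leq4\gamma m$. Some $B\in Y'$ is beaten by at least $(|Y'|-1)/2$ members of $Y'$, all of which lie in $N_A\setminus N_B$, so $|Y'|\leq4\gamma m+1$. As $\gamma m\geq1$, the block $A$ has at most $9\gamma m$ partners, itself included.

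Let $k=\lceil4/\varepsilon\rceil$. Repeatedly pick a block of $H$ and discard its partners, which takes $O(m^2)$ time per pick. Since $(k-1)\cdot9\gamma m\leq1.8\varepsilon m<m/2$, we obtain $k$ blocks, no two of which form a narrow pair. Their sets $U_A$ have pairwise intersections of size at most $\gamma n$, so by inclusion--exclusion their sizes add up to at most $n+\binom k2\gamma n$. One of them therefore has size at most $n/k+(k-1)\gamma n/2\leq\varepsilon n/4+\varepsilon n/10<\varepsilon n/2$. We find it by computing each of the $k$ sets in $O(tn)$ time.
\end{proof}

\section{Concluding Remarks}
\label{s:conclusion}

Because our bound is polynomial in $1/\varepsilon$, the error may shrink with $n$: for each $c>0$, a $(1-n^{-c})$-king can be found with $O(n^{4/3+36c})$ queries. We have not tried to optimise the exponent, and it would be interesting to know the true dependence on $\varepsilon$. The route to an exact king proposed in~\cite[Section~6]{ILM26} needs $\varepsilon$ of order $n^{-1/3}$, far outside the range in which our bound is useful. The gap between $\Omega(n^{4/3})$ and $O(n^{3/2})$ for exact kings remains open.

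\end{document}
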